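\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\hat{\mathbf{M}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}: }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textbf{\textsf{Essential Self-adjointness and Spectrum of the Master Constraint Operator of Loop Quantum Gravity}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The graph-changing master constraint operator of loop quantum gravity is known to be positive and symmetric, and its Friedrichs extension is known to have the eigenvalue zero. We study whether the extension is unique and whether that eigenvalue is isolated. The operator considered is the full $SU(2)$ Lorentzian one, with the Ashtekar-Lewandowski volume, Thiemann's extrinsic curvature term, and the projectors of Han and Ma which prevent edges from being erased.

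We prove that the operator and all its powers are essentially self-adjoint, for any Barbero-Immirzi parameter and cosmological constant. This holds on the whole diffeomorphism invariant Hilbert space if the new arcs are attached tangentially. For transversal arcs it holds in all sectors without loops or multiple lines between non-planar vertices. It follows that the kernel consists of exactly the normalizable solutions of the local constraints, and we give a convergent formula for the projector onto it. For vanishing cosmological constant and either kind of arc, we prove that the spectrum is the entire half-line $[0,\infty)$. Zero fails to be isolated even within a single sector, such as that of a cubic lattice.
\end{abstract}

{PACS number(s): 04.60.Pp, 04.60.Ds}

\tableofcontents

\section{Introduction}
\subsection{Motivation of the Spectral Problem}

Thiemann's master constraint programme \cite{phoenix} replaces the Hamiltonian constraints of general relativity by one weighted integral of their squares. Physical states are then to be read off from the spectral decomposition of a single operator $\M$ at zero. The central dynamical result in the review of Han, Huang and Ma \cite[Sec.~6.3]{HHM}, established in Refs.~\cite{QSD8}\cite{HM}, is that $\M$ is positive and symmetric on the diffeomorphism invariant Hilbert space $\cH_{Diff}$. It therefore has a Friedrichs extension $\M_F$, and zero is an eigenvalue of $\M_F$. Two questions are left open by this result.

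\begin{itemize}
\item {\it Choice of the Extension}

A positive operator can have many self-adjoint extensions with different kernels. In particular, a normalizable solution of all local constraints need not belong to the domain of $\M_F$. Non-uniqueness of extensions does occur in loop quantum cosmology with a positive cosmological constant \cite{KP}.

\item {\it Position of Zero in the Spectrum}

The direct integral prescription for the physical Hilbert space needs no further input when zero is an isolated eigenvalue. Otherwise the spectrum near zero has to be examined \cite{DT}. The nature of this point is the first of the open problems listed in \cite[Sec.~6.3]{HHM}.
\end{itemize}

The closest rigorous result known to us is that of Zhang, Lewandowski and Ma \cite{ZLM}. They proved essential self-adjointness of a different graph-changing operator, which contains no volume operator, on a subspace generated by one bivalent vertex. Lewandowski and Sahlmann \cite{LS} constructed symmetric scalar constraints and left their self-adjointness open. Recent numerical work on low-lying states of quadratic constraints treats graph-preserving Abelian or reduced models with cutoffs \cite{SS}\cite{MSS}. We know of no earlier answer to either question for $\M$.

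\subsection{Purpose of This Paper}

The first question is addressed by Theorem 3.3.1, which states that $\M$ and its powers are essentially self-adjoint. The difficulty is that the a priori bound on the Lorentzian term grows like $j^{27/4}$ in the spins. This is far beyond the reach of Carleman-type criteria for block Jacobi matrices \cite{Ber}. We use instead the fact that this term always creates exactly two arcs. After $\M$ is written as the square of a first order operator, one can choose a weight which commutes with the Lorentzian term exactly. The other terms grow at most like $j^{3/4}$, and the conjugation method of Combes and Thomas \cite{CT} applies to them.

The second question is answered by Theorems 4.2.1 and 4.3.1: there is no gap above zero, and the spectrum is $[0,\infty)$. Here we borrow from Giesel and Thiemann \cite{GT} the idea of replacing the volume operator by a Taylor polynomial. All estimates needed are proved below, and no diagonalization of the volume is required.

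The arcs created by the constraint may meet the graph transversally or tangentially, and both choices are in use. The spectral theorems hold for both. The self-adjointness theorem covers all graphs in the tangential case. In the transversal case it covers the sectors called simple in Definition 3.1.2, which include those of cubic lattices and of duals of simplicial triangulations. The other transversal sectors remain open.

\section{Framework of the Master Constraint}

In this section we fix the definition of $\M$. It is the operator of \cite[Sec.~6.3]{HHM} in the detailed form of Ref.~\cite{HM}, where it is called $\M'$.

\subsection{Diffeomorphism Invariant Hilbert Space}

Graphs are finite and semianalytic, without spurious vertices. Diffeomorphisms of the spatial manifold $\Sigma$ are semianalytic and preserve orientation. A \textit{colored graph} $w$ is a graph with a non-zero spin on each edge. The gauge invariant spin-network functions on $w$ span a finite dimensional space $\cH_w$, which is the tensor product of the intertwiner spaces of the vertices. We allow $\cH_w=0$.

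A diffeomorphism invariant functional $\Psi$ is described by vectors $\Psi_w\in\cH_w$ such that $\Psi[f]=\langle\Psi_w|f\rangle$ for $f\in\cH_w$, and $\Psi_{\varphi(w)}=\hat U_\varphi\Psi_w$. The space $\cH_{Diff}$ consists of the families with
\[
\|\Psi\|^2:=\sum_{[w]}\|\Psi_w\|^2<\infty ,
\]
where one representative is taken from each diffeomorphism class $[w]$. For $f\in\cH_w$, the group averaged state $\eta(f)$ is defined by $\langle\Psi|\eta(f)\rangle=\Psi[f]$. It is supported on $[w]$, and $\eta(f)_w$ is the average of $f$ over the symmetries of $w$. Hence $\|\eta(f)\|\le\|f\|$, with equality if $f$ is invariant under those symmetries. The finite span of the states $\eta(f)$ is denoted by $\cD$.

\subsection{Attachment of Arcs}

An end of an edge at a vertex is called a \textit{germ}, and it carries the spin of that edge. A vertex is \textit{active} if the outgoing tangents of its germs span three dimensions.

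Let $v$ be active, and let $e,e'$ be germs at $v$ with linearly independent tangents. The regularization supplies initial segments $s_e,s_{e'}$ and an arc $a_{ee'}$ near $v$, which joins their far ends and meets the graph nowhere else. These form a loop $\alpha_{ee'}=\alpha_{e'e}^{-1}$ based at $v$. As in Refs.~\cite{QSD1}\cite{HHM}, the prescription is local and covariant. That is, up to diffeomorphisms preserving each old edge, the arc depends only on an arbitrarily small neighborhood of $v$ and is carried along by diffeomorphisms. In particular, attachments at different vertices commute up to diffeomorphisms.

Any routing of the arcs with these properties may be used. We distinguish two behaviors at the endpoints.

\head{Definition 2.2.1} \textit{A trivalent vertex is a \emph{switch} if two of its germs, the \emph{branches}, have the same tangent direction and the third, the \emph{trunk}, has the opposite one. It is a \emph{junction} if two germs, forming the \emph{bar}, have opposite directions and the third, the \emph{stem}, is transversal to them. The prescription is \emph{tangential} if the ends of each new arc are switches with trunks pointing to $v$. It is \emph{transversal} if they are junctions with the arc as stem.}
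\medskip

Transversal arcs are those of Ref.~\cite{QSD1}. Tangential ends occur for the exceptional edges of Ref.~\cite{QSD2}, and tangent arcs are also used in Ref.~\cite{ZLM}. In neither case are the new vertices active.

\head{Definition 2.2.2} \textit{A \emph{child} of $w$ at $v$ is obtained by attaching one arc $a_{ee'}$ of spin $\frac12$ and changing the spin on each of $s_e,s_{e'}$ by $\pm\frac12$, in such a way that both remain non-zero. We then call $w$ a \emph{parent}. A \emph{grandchild} at $v$ is a child at $v$ of a child at $v$.}

\subsection{Master Constraint Operator}

Number the germs at an active vertex $v$ by $e=1,\dots,d$. Let $\hat J_e$ be their angular momentum operators, and let $\epsilon(e,e',e'')\in\{0,\pm1\}$ be the orientation of three tangents. Up to a constant, the volume operator \cite{AL} is
\[
\hat V=|\hat Q|^{1/2},\qquad
\hat Q=\sum_{e<e'<e''}\epsilon(e,e',e'')\,\hat J_e\cdot(\hat J_{e'}\times\hat J_{e''}).
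\]
Let $h_e$ be the holonomy of $s_e$ with its left index at $v$, so that
\begin{equation}\label{shift}
h_e\hat J^i_{e'}h_e^{-1}=\hat J^i_{e'}+\tfrac12\delta_{ee'}\sigma^i .
\end{equation}
For an operator $\hat O$ we introduce the $2\times2$ matrix of operators
\[
\nabla_e\hat O:=h_e[h_e^{-1},\hat O]=\hat O-h_e\hat Oh_e^{-1}.
\]

Let $p_e$ project onto non-zero spin on the germ $e$. For a triple $\Delta=\{e,e',e''\}$, set $p_\Delta=p_ep_{e'}p_{e''}$ and $R_\Delta=p_\Delta(\sum_{\Delta'}p_{\Delta'})^{-1/2}$, with $R_\Delta=0$ where $p_\Delta=0$. It will not matter whether coplanar triples are counted in this normalization. With sums over ordered triples, define
\begin{align*}
\mathcal E[\hat O]&=\sum\epsilon(e,e',e'')\,R_\Delta\Tr\big(h_{\alpha_{ee'}}\nabla_{e''}\hat O\big)R_\Delta,\\
\hat E_v&=\mathcal E[\hat V^{1/2}],\qquad\qquad \hat K=\big[\mathcal E[\hat V],\hat V\big],\\
\hat T_v&=\sum\epsilon(e,e',e'')\,R_\Delta\Tr\big((\nabla_e\hat K)(\nabla_{e'}\hat V^{1/2})(\nabla_{e''}\hat K)\big)R_\Delta .
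\end{align*}
The left factor $\hat K$ attaches its arcs to the graph produced by the right one. The contributions of other vertices to the total extrinsic curvature cancel in $\nabla_e\hat K$ and have been omitted. The local constraint is
\begin{equation}\label{Hv}
\hat H_v=c_\Lambda\hat V^{1/2}+c_E\hat E_v+c_T\hat T_v .
\end{equation}
The constants $c_E\neq0$ and $c_T$ contain $\hbar$, Newton's constant and the Barbero-Immirzi parameter. Their values play no role below. The constant $c_\Lambda$ is proportional to the cosmological constant and is zero in Ref.~\cite{HHM}.

The projectors on both sides of each term are taken from Ref.~\cite{HM}; the formulas of Ref.~\cite{HHM} do not display them. We keep them throughout, also inside $\hat K$.

\head{Proposition 2.3.1} \textit{$\hat E_v$ maps $\cH_w$ into the sum of the spaces of the children of $w$ at $v$, and $\hat T_v$ maps it into the sum of the spaces of the grandchildren at $v$. If all germ spins at $v$ are at most $j$, then on $\cH_w$}
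\begin{equation}\label{crude}
\|\hat V^{1/2}\|,\ \|\hat E_v\|\le C_d(1+j)^{3/4},\qquad \|\hat T_v\|\le C_d(1+j)^{27/4}.
\end{equation}

\head{Proof} Call \textit{flux operator} any operator given by a matrix on $\bigotimes_e\mathbb C^{2j_e+1}$ for each choice of germ spins. Flux operators preserve all spins. By Eq.~(\ref{shift}), the entries of $h_e\hat Fh_e^{-1}$ are flux operators whenever $\hat F$ is one. Moreover, $h_e$ commutes with the entries of loop holonomies. Thus each term of $\hat E_v$ is a product of flux operators and one entry of a loop holonomy. Each term of $\hat T_v$ contains two such entries. Each entry creates an arc of spin $\frac12$ and changes the spins of two segments by $\pm\frac12$. The traces make both operators gauge invariant.

It remains to exclude spin zero on a segment. For $\hat E_v$ this is done by $R_\Delta$. In $\hat T_v$, the projectors inside $\nabla_{e''}\hat K$ protect every germ other than $e''$. Suppose that the spin on $e''$ has become zero. The factor $\nabla_{e'}\hat V^{1/2}$ does not change it. Every term of $\nabla_e\hat K$ whose loop runs along $e''$ carries $p_{e''}$ on its right, since $e\neq e''$. So the spin stays zero, and the final $R_\Delta$ removes this component. Likewise $\nabla_e\hat K$ can erase only $e$, and that component is removed as well.

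Finally, holonomy matrices are unitary and raise germ spins by at most $\frac12$, while $\|R_\Delta\|\le1$ and $\|\hat Q\|\le C_d(1+j)^3$. Each term of $\hat E_v$ has total degree $\frac12$ in $\hat V$, and each term of $\hat T_v$ has total degree $\frac92$. This gives (\ref{crude}).\done

The components $\hat H_v^{w'w}:\cH_w\to\cH_{w'}$ of $\hat H_v$ will be called its \textit{blocks}. We collect all local constraints into one map $\hat A$, with values in $\mathcal X:=\bigoplus_{[w]}\bigoplus_{v\ \mathrm{active}}\cH_w$:
\begin{equation}\label{A}
(\hat A\Psi)_{w,v}:=\sum_{w'}(\hat H_v^{w'w})^\dagger\Psi_{w'},
\qquad\mbox{that is,}\qquad
\langle(\hat A\Psi)_{w,v}|f\rangle=\Psi[\hat H_vf].
\end{equation}

\head{Definition 2.3.1} \textit{The master constraint operator on $\cD$ is $\M=\frac12\hat A^\dagger\hat A$. Explicitly,}
\begin{equation}\label{M}
\M\Psi=\frac12\sum_{[w],v}\eta\big(\hat H_v(\hat A\Psi)_{w,v}\big),\qquad
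\langle\Psi|\M\Psi\rangle=\frac12\sum_{[w],v}\sum_{s}\big|\Psi[\hat H_vT_s]\big|^2,
\end{equation}
\textit{where $T_s$ runs over an orthonormal basis of $\cH_w$.}
\medskip

This is the quadratic form of Refs.~\cite{HHM}\cite{QSD8}\cite{HM}, with graph symmetries counted as in section 2.1. By covariance it does not depend on the representatives $w$. The sums are finite for $\Psi\in\cD$ by Proposition 3.1.1 below.

\section{Essential Self-adjointness}

In this section the constants in Eq.~(\ref{Hv}) are arbitrary. We first bound the spins in terms of the number of arcs, and then show that the resolvent of $\M_F$ decays in that number.

\subsection{Sector Decomposition}

\head{Definition 3.1.1} \textit{A \emph{sector} is a class of colored graphs under the equivalence relation generated by diffeomorphisms and by passing to a child. The \emph{level} $N(w)$ is the integer part of half the number of trivalent vertices of $w$.}
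\medskip

Passing to a child raises the level by exactly one. It changes neither the active vertices nor their valences.

For transversal arcs we need one more notion. Start along a germ of an active vertex, and continue straight on whenever a junction is entered through its bar. Stop at the first vertex which is entered in any other way. The path so obtained is called a \textit{line}.

\head{Definition 3.1.2} \textit{A graph is \emph{simple} if no line ends at the vertex where it starts, and no two lines from one active vertex end at the same active vertex. For the transversal prescription, a sector is \emph{regular} if its graphs are simple. For the tangential prescription every sector is called regular. The closed subspace of $\cH_{Diff}$ spanned by the regular sectors is denoted by $\cH_{reg}$.}
\medskip

A transversal attachment merely subdivides lines, so simplicity is a property of the whole sector. Any graph with only active vertices and without loops or multiple edges is simple. For tangential arcs, $\cH_{reg}=\cH_{Diff}$.

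\head{Proposition 3.1.1} \textit{For each sector there is a constant $C$ with the following properties.}

\textit{$(1)$ Every class in the sector has at most $C$ children and at most $C$ parent classes.}

\textit{$(2)$ If the sector is regular, and $w$ belongs to it with $\cH_w\neq0$, then all germ spins at active vertices of $w$ are at most $N(w)+C$.}

\head{Proof} (1) A child is specified by an active vertex, two germs and two signs. Conversely, a parent is recovered from a child by choosing an active vertex, two germs, and one of the at most two edges joining the far ends of these germs. One deletes that edge and gives each segment the spin of its continuation. Both numbers of choices are bounded in terms of the valences of the active vertices.

(2) We use the triangle inequality for the spins at trivalent vertices, which holds since $\cH_w\ne0$.

\textit{Tangential arcs.} Call an edge \textit{free} if neither of its ends is the trunk of a switch, and let $S(w)$ be the sum of the spins of the free edges. In an attachment the two new segments are not free. The remainder of a subdivided edge keeps its spin, and it is free exactly when the old edge was. The arc is free and has spin $\frac12$. Hence $2S-N$ is constant on the sector.

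Now leave an active vertex along a germ. Whenever a switch is entered through its trunk, continue along both branches, and otherwise stop. Each oriented edge has at most one possible predecessor in this process, and the initial one has none. So no oriented edge occurs twice, and we obtain a finite binary tree. Its leaves are free edges, each of which occurs at most once in each orientation. By the triangle inequality, the initial spin is at most the sum of the spins of the leaves. This sum is at most $2S=N+\mathrm{const}$.

\textit{Transversal arcs.} Call a junction passed by a line from $v$ a \textit{$v$-junction} if its stem is an edge of spin $\frac12$ which is also the stem of a junction passed by another line from $v$. On each line from $v$, call \textit{core} the first edge whose far end is not a $v$-junction.

We claim that attachments preserve the spins of the cores. An edge with stems at both ends is not adjacent to an active vertex, so it is never subdivided. Subdivision also creates no such edge. Hence the old junctions keep their status. An attachment at $v$ inserts $v$-junctions at the beginning of two lines and leaves the spins beyond them unchanged. An attachment at $u\neq v$ can insert a junction at the end of a line from $v$, and it leaves the spin on the side facing $v$ unchanged. This new junction is not a $v$-junction, for otherwise two lines would join $v$ to $u$. The claim follows.

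The largest core spin is therefore constant on the sector. Between $v$ and a core, the spin changes by at most $\frac12$ at each of at most $2N+1$ junctions. This proves the bound.\done

By part (1), $\cH_{Diff}$ is the orthogonal sum of the separable subspaces belonging to the sectors. Both $\M$ and $\M_F$ decompose accordingly.

Fix a regular sector. Let $\mathcal Y=\bigoplus_{n\ge0}\mathcal Y_n$ be its subspace of $\cH_{Diff}$, graded by the level, and let $\mathcal X=\bigoplus_{n\ge0}\mathcal X_n$ now denote the corresponding part of $\mathcal X$. The three terms of Eq.~(\ref{Hv}) give
\[
\hat A=\hat A_0+\hat A_1+\hat A_2,\qquad \hat A_k:\mathcal Y_n\to\mathcal X_{n-k}.
\]
Regard $\hat A_k$ as a matrix with rows $([w],v)$ and columns $[w']$. By Proposition 3.1.1(1), each row and column contains a bounded number of terms, each of which is the adjoint of a block composed with a unitary $\hat U_\varphi$. The Cauchy-Schwarz inequality, Eq.~(\ref{crude}) and Proposition 3.1.1(2) then give a constant $C_0\ge1$ such that
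\begin{equation}\label{growth}
\|\hat A_0|_{\mathcal Y_n}\|,\ \|\hat A_1|_{\mathcal Y_n}\|\le C_0(1+n)^{3/4},\qquad
\|\hat A_2|_{\mathcal Y_n}\|\le C_0(1+n)^{27/4}.
\end{equation}

\subsection{Decay of the Resolvent}

Let $\hat N$ be multiplication by the level, and put $\rho(n)=(1+n)^{1/4}$.

\head{Theorem 3.2.1} \textit{In a regular sector, let $t\ge1$ and $\delta=1/(4C_0\sqrt t)$. Then}
\begin{equation}\label{decay}
\big\|e^{\delta\rho(\hat N)}(1+t\M_F)^{-1}\Phi\big\|\le4\,\big\|e^{\delta\rho(\hat N)}\Phi\big\|
\end{equation}
\textit{for every $\Phi\in\mathcal Y$ for which the right hand side is finite.}

\head{Proof} The adjoint of $\hat A$ is defined on all vectors supported on finitely many levels. So $\hat A$ has a closure $\bar A$, and $\M_F=\frac12\bar A^\dagger\bar A$. The operator
\[
\hat D=\begin{pmatrix}0&\bar A^\dagger\\ \bar A&0\end{pmatrix}
\]
is self-adjoint on $\mathcal Y\oplus\mathcal X$, and $\hat D^2|_{\mathcal Y}=2\M_F$. On its domain it acts level by level through the $\hat A_k$ and their adjoints.

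For $R>1$ set $\rho_R=\min(\rho,R)$, and define the bounded weight
\[
\hat W=e^{\delta\rho_R(n)}\ \mbox{ on }\mathcal Y_n,\qquad
\hat W=e^{\delta\rho_R(n+2)}\ \mbox{ on }\mathcal X_n .
\]
It is constant outside finitely many levels, so it preserves the domain of $\hat D$. On $\mathcal Y_n$ we have
\[
\hat W\hat A_k\hat W^{-1}=e^{\delta[\rho_R(n+2-k)-\rho_R(n)]}\hat A_k ,
\]
and the adjoint acquires the reciprocal factor.

For $k=2$ the factor is exactly one. This is the purpose of the shift by two levels on $\mathcal X$. For $k=0,1$ the exponent lies between $0$ and $\frac\delta2(1+n)^{-3/4}$. Hence the factor and its reciprocal differ from one by at most $\delta(1+n)^{-3/4}$. By Eq.~(\ref{growth}),
\[
\hat W\hat D\hat W^{-1}=\hat D+\hat B,\qquad\|\hat B\|\le2C_0\delta\le\frac\kappa2,\qquad\kappa:=\sqrt{2/t}.
\]

If $(\hat D\pm i\kappa)u=g$, it follows that
\[
\|\hat Wg\|=\|(\hat D\pm i\kappa+\hat B)\hat Wu\|\ge\frac\kappa2\,\|\hat Wu\| .
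\]
Apply this twice to
\[
(1+t\M_F)^{-1}=\kappa^2(\hat D+i\kappa)^{-1}(\hat D-i\kappa)^{-1}\big|_{\mathcal Y}.
\]
This gives (\ref{decay}) with $\rho_R$ in place of $\rho$. Monotone convergence as $R\to\infty$ completes the proof.\done

\subsection{Uniqueness of the Extension and Physical States}

Let $\hat P_n$ project onto the levels $0,\dots,n$. In each regular sector, the truncation $\M_n:=\hat P_n\M\hat P_n$ is a bounded positive operator.

\head{Theorem 3.3.1} \textit{Consider $\M$ on $\cH_{reg}$, which is all of $\cH_{Diff}$ for tangential arcs.}

\textit{$(1)$ For every $k\ge1$, the operator $\M^k$ is essentially self-adjoint on $\cD\cap\cH_{reg}$. In particular, $\M_F$ is the only self-adjoint extension of $\M$.}

\textit{$(2)$ A vector $\Psi\in\cH_{reg}$ lies in $\ker\M_F$ if and only if $\Psi[\hat H_vf]=0$ for all spin-network functions $f$ and all active vertices $v$.}

\textit{$(3)$ The projector $\hat P_{phys}$ onto $\ker\M_F$ is the strong limit}
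\begin{equation}\label{proj}
\hat P_{phys}=\lim_{n\to\infty}\big(1+n^{1/4}\M_n\big)^{-1}\hat P_n .
\end{equation}

\head{Proof} All three statements pass to orthogonal sums, so we work in one sector.

(1) Let $\Phi\in\cD$ and $\Psi=(1+\M_F)^{-k}\Phi$. Since $\cD$ is dense, such vectors $\Psi$ form a core for $(1+\M_F)^k$, and hence for $\M_F^k$. Applying Theorem 3.2.1 $k$ times shows that the component of $\Psi$ in $\mathcal Y_n$ is $O(e^{-\delta\rho(n)})$.

By Eq.~(\ref{growth}), the norm of $\M^k$ on $\mathcal Y_n$ grows at most polynomially in $n$. Therefore $\hat P_n\Psi$ converges to $\Psi$ in the graph norm of $\M_F^k$. Each $\hat P_n\Psi$ is in turn a limit in that norm of vectors in $\cD$, because $\M^k$ is bounded on $\hat P_n\mathcal Y$. Thus $\cD$ is a core for $\M_F^k$.

(2) If $\M_F\Psi=0$, then $\bar A\Psi=0$, which by Eq.~(\ref{A}) is the stated condition. Conversely, the condition and Eq.~(\ref{M}) give $\langle\Psi|\M\Phi\rangle=0$ for all $\Phi\in\cD$. So $\Psi$ lies in the kernel of the adjoint of $\M|_\cD$. By (1), this adjoint is $\M_F$.

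(3) The operators in Eq.~(\ref{proj}) are contractions, so it is enough to apply them to a fixed $\Phi\in\cD$. Take $n$ so large that $\hat P_n\Phi=\Phi$, and set
\[
t=n^{1/4},\qquad\Psi=(1+t\M_F)^{-1}\Phi,\qquad\Psi'=(1+t\M_n)^{-1}\Phi .
\]
For the inner product with norm $\|\cdot\|_t^2=\|\cdot\|^2+\frac t2\|\bar A\,\cdot\|^2$, the vector $\Psi'$ is the orthogonal projection of $\Psi$ onto $\hat P_n\mathcal Y$. Hence $\|\Psi-\Psi'\|\le\|(1-\hat P_n)\Psi\|_t$.

For $l>n$ we have $\delta\rho(l)\ge l^{1/8}/(4C_0)$. Eqs.~(\ref{growth}) and (\ref{decay}) therefore give
\[
\|\Psi-\Psi'\|\le C_\Phi\,n^{1/8}\sum_{l>n}(1+l)^{27/4}e^{-l^{1/8}/(4C_0)}\longrightarrow0 .
\]
Finally, $\Psi\to\hat P_{phys}\Phi$ as $t\to\infty$, by the spectral theorem.\done

We add two remarks on this theorem.
\begin{itemize}
\item {\it Physical Inner Product}

For the normalizable solutions, the inner product $\langle\Phi|\hat P_{phys}\Phi'\rangle$ involves no choice of boundary condition at large spins or large graphs. By Eq.~(\ref{proj}) it is a limit of quantities, each of which involves only graphs with a bounded number of arcs.

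\item {\it Ordering of the Lorentzian Term}

The proof used only that $\hat T_v$ produces grandchildren and is polynomially bounded in the spins. Any other ordering or regularization of that term with these two properties is covered as well.
\end{itemize}

\section{Spectrum of the Master Constraint Operator}

From now on $c_\Lambda=0$, and the arcs may be of either kind. We will show that a vertex with spins of order $L$ and volume of order $L^{3/2}$ contributes an amount of exact order $L^{-1/2}$ to $\M$. One such vertex closes the gap, and many of them fill the half-line.

\subsection{Vertex Operators at Large Spins}

For $y=(y_1,\dots,y_d)$ with $y_e\in\mathbb R^3$, let
\[
q(y)=\sum_{e<e'<e''}\epsilon(e,e',e'')\det(y_e,y_{e'},y_{e''})
\]
be the classical counterpart of $\hat Q$.

\head{Definition 4.1.1} \textit{A vertex is \emph{solid} if $q(y)\neq0$ for some $y$ with $\sum_ey_e=0$.}
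\medskip

Suppose that positive multiples $y_e$ of the tangents at an active vertex add up to zero. Then $q(y)=\sum|\det(y_e,y_{e'},y_{e''})|>0$, so the vertex is solid. Tetrahedral and cubic vertices are examples. For a solid vertex we fix $y$ as in the definition. After a small perturbation, the lengths $|y_e|$ are non-zero and pairwise different.

\head{Proposition 4.1.1} \textit{Let $j_1,\dots,j_{d-1}$ be spins depending on $L\to\infty$, with $j_e/L\to|y_e|$. Then there are a spin $j_d$ with $j_d/L\to|y_d|$ and a unit intertwiner $\iota$ for $j_1,\dots,j_d$ such that}
\[
\hat Q\iota=L^3q_L\,\iota,\qquad q_L\to q(y).
\]
\textit{The convergence is uniform over any family of choices for which $j_e/L\to|y_e|$ uniformly for $e<d$.}

\head{Proof} Write $\hat Q=\hat Q_0+\hat F\cdot\hat J_d$, where $\hat Q_0$ and the vector operator $\hat F$ involve only the first $d-1$ germs. Put $\hat G=\sum_{e<d}\hat J_e$. On invariant tensors, $\hat Q$ acts as $\hat Q'=\hat Q_0-\hat F\cdot\hat G$. This is a Hermitian, rotation invariant operator on $\bigotimes_{e<d}\mathbb C^{2j_e+1}$.

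Let $\xi$ be the product of the unit highest weight vectors along $y_1,\dots,y_{d-1}$. The variance of $\hat J^i_e$ in $\xi$ is at most $j_e$, so $\|(\hat J_e^i/L-y_e^i)\xi\|\to0$. Since the operators $\hat J_e^i/L$ are uniformly bounded, it follows that
\[
\|(\hat Q'/L^3-q(y))\xi\|^2+\|(\hat G^2/L^2-|y_d|^2)\xi\|^2\longrightarrow0 .
\]
Hence the commuting operators $\hat Q'/L^3$ and $\hat G^2/L^2$ have a joint eigenvalue tending to $(q(y),|y_d|^2)$. Its eigenspace contains an irreducible representation, whose spin we call $j_d$. Coupling this representation to the last germ gives $\iota$. All the estimates are uniform as stated.\done

Put $\hat q=\hat Q/L^3$. We consider families $f=f_L$ of polynomial cylindrical functions, not necessarily gauge invariant, whose germ spins at $v$ lie between two fixed positive multiples of $L$. The graph may depend on $L$, but the valence and the signs $\epsilon$ at $v$ are fixed. The constants below do not depend on the rest of the graph.

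\head{Definition 4.1.2} \textit{Such a family is \emph{concentrated} at $v$ if $\|(\hat q-q_L)^kf\|=O(L^{-k})$ for every integer $k\ge0$.}

\head{Proposition 4.1.2} \textit{$(1)$ If $f$ is concentrated and $\hat B$ is a block of $\hat H_v$ or the adjoint of one, then $L^{1/4}\hat Bf$ is concentrated. In particular, $\|\hat Bf\|=O(L^{-1/4})$.}

\textit{$(2)$ There is $c>0$ such that, for large $L$ and any unit vector $f\in\cH_w$ with $\hat qf=q_Lf$, some child $w'$ of $w$ at $v$ satisfies $\|\hat H_v^{w'w}f\|\ge cL^{-1/4}$.}

\head{Proof} For large $L$ no germ spin can reach zero in an intermediate step. So every $R_\Delta$ acts as one and the same positive constant $r$.

(1) Let $\cP$ be the $*$-algebra of polynomials in $x^i_e=\hat J^i_e/L$ and in the entries of the segment and loop holonomies, with degrees and coefficients bounded in $L$. Its elements are uniformly bounded on the vectors under consideration. The basic commutation relations and the Leibniz rule give
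\begin{equation}\label{comm}
[\cP,\cP]\subset L^{-1}\cP .
\end{equation}
Since $\hat q\in\cP$, the identity
\[
(\hat q-q_L)^k\hat O=\sum_{l=0}^k\binom kl\,(\mathrm{ad}_{\hat q}^{\,l}\hat O)\,(\hat q-q_L)^{k-l}
\]
shows that every $\hat O\in\cP$ preserves concentration. The same holds for $|\hat q|^s$ with $s>0$ and for the projectors onto the spaces $\cH_w$, because these commute with $\hat q$ and are uniformly bounded here.

For $s=\frac12,\frac14$, let $\pi_s$ be the Taylor polynomial of degree seven of $z\mapsto|z|^s$ at $q_L$. Since $q_L\to q(y)\ne0$, its coefficients are bounded, and
\[
\big||z|^s-\pi_s(z)\big|\le C|z-q_L|^8
\]
on any fixed bounded interval. Thus $L^8(|\hat q|^s-\pi_s(\hat q))$ preserves concentration.

In $\hat H_v$ or its adjoint, replace each $\hat V$ by $L^{3/2}\pi_{1/2}(\hat q)$ and each $\hat V^{1/2}$ by $L^{3/4}\pi_{1/4}(\hat q)$, one factor at a time. The prefactor of any term is at most $L^{27/4}$. So the total error, applied to $f$, is $L^{27/4-8}=L^{-5/4}$ times a concentrated family. After the replacement, Eq.~(\ref{comm}) gives successively, entry by entry,
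\begin{gather*}
\nabla_e\hat V^{1/2}\in L^{-1/4}\cP,\qquad \mathcal E[\hat V]\in L^{1/2}\cP,\qquad \hat K\in L\cP,\qquad\nabla_e\hat K\in\cP,\\
\hat E_v\in L^{-1/4}\cP,\qquad\hat T_v\in L^{-1/4}\cP .
\end{gather*}
Composing with the projectors onto colored graphs proves (1).

(2) Write $h_{\alpha_{ee'}}-h_{\alpha_{ee'}}^{-1}=2iu^i_{ee'}\sigma_i$ and $Z_{ee'}=\sum_{e''}\epsilon(e,e',e'')\nabla_{e''}\hat V^{1/2}$. Then
\[
\hat E_vf=2ir^2\sum_{e<e'}u^i_{ee'}\,\Tr(\sigma_iZ_{ee'})f .
\]
Terms with different pairs are orthogonal, since they change the spins of different germs. The functions $\Tr(\sigma_iZ_{ee'})f$ do not depend on the holonomy of the arc, and Haar integration over that holonomy gives $\int u^iu^k=\frac14\delta^{ik}$. Hence
\begin{equation}\label{Enorm}
\|\hat E_vf\|^2=r^4\sum_{e<e'}\sum_i\|\Tr(\sigma_iZ_{ee'})f\|^2 .
\end{equation}

Introduce the Hermitian vector operators
\[
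b_{e''}=\sum_{e<e'}\epsilon(e,e',e'')\,x_e\times x_{e'},\qquad
z_{ee'}=\sum_{e''}\epsilon(e,e',e'')\,b_{e''}.
\]
Since $\hat q$ is affine in each $x_e$, Eq.~(\ref{shift}) gives $h_e\hat qh_e^{-1}=\hat q+\sigma\cdot b_e/(2L)$. Let $\theta_L$ be the derivative of $|z|^{1/4}$ at $q_L$. It stays away from zero. The entries of $h_e^{-1}f$ are concentrated, so first order Taylor expansion has an error $O(L^{-2})$ on them. Therefore
\begin{equation}\label{Z}
\Tr(\sigma_iZ_{ee'})f=-\theta_LL^{-1/4}z^i_{ee'}f+O(L^{-5/4}).
\end{equation}

To bound the leading term from below, we use the exact identities
\[
\sum_ex_e\cdot b_e=3\hat q,\qquad
\sum_{e<e'}(x_e\times x_{e'})\cdot z_{ee'}=\sum_eb_e\cdot b_e .
\]
The $x_e^i$ are uniformly bounded, so these imply
\[
9q_L^2\le C\sum_{e,i}\|b^i_ef\|^2
=C\Big\langle f\Big|\sum_eb_e\cdot b_e\,f\Big\rangle
\le C'\Big(\sum_{e<e'}\sum_i\|z^i_{ee'}f\|^2\Big)^{1/2}.
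\]
Together with Eqs.~(\ref{Enorm}) and (\ref{Z}), this gives $\|\hat E_vf\|\ge c'L^{-1/4}$. There are at most $4\binom d2$ children at $v$, and the blocks of $\hat H_v$ leading to them are those of $c_E\hat E_v$. This proves (2).\done

A block acts only on the intertwiner at $v$, since the new trivalent vertices have one-dimensional intertwiner spaces. Take $\iota$ from Proposition 4.1.1, let $\hat B$ be a block provided by Proposition 4.1.2(2), and set
\begin{equation}\label{iota}
\iota':=\hat B\iota/\|\hat B\iota\| .
\end{equation}
By part (1), $\iota'$ is concentrated. Moreover $\|\hat B^\dagger\iota'\|\ge|\langle\hat B\iota|\iota'\rangle|=\|\hat B\iota\|$. Hence, with new positive constants,
\begin{equation}\label{mu}
cL^{-1/2}\le\mu\le CL^{-1/2},\qquad \mu:=\tfrac12\|\hat B^\dagger\iota'\|^2 .
\end{equation}

\subsection{Absence of a Gap in a Fixed Sector}

\head{Theorem 4.2.1} \textit{Let $w_0$ be a colored graph without loops or multiple edges, with $\eta(\cH_{w_0})\neq0$. Suppose that all its vertices are active and that one of them is solid. Then, in the sector of $w_0$, zero is an eigenvalue of $\M_F$ and an accumulation point of its spectrum.}

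\head{Proof} The graph $w_0$ has no parent, so $\M$ annihilates $\eta(\cH_{w_0})$. This is the known eigenvalue \cite{QSD8}. For the second claim we construct trial states in three steps.

\textit{Reaching large spins.} Let $v$ be solid. Choose $j_1,\dots,j_{d-1}$ to differ from the germ spins of $w_0$ by integers, and apply Proposition 4.1.1. Then $j_d$ also differs from its old value by an integer, since the spins at an intertwiner have an integer sum.

Every germ $e$ has a partner $e'$ with an independent tangent. Two attachments to this pair, with signs $(+,+)$ and $(+,-)$, raise the spin of $e$ by one and restore that of $e'$. So for large $L$, attachments at $v$ lead from $w_0$ to a colored graph $w$ with germ spins $j_1,\dots,j_d$ at $v$. Let $w'$ be the child of $w$ which carries the intertwiner $\iota'$ of Eq.~(\ref{iota}).

\textit{Symmetries.} The symmetries of $w_0$ which fix every germ at $v$ act only on the tensor product of the other intertwiner spaces. Since $\eta(\cH_{w_0})\ne0$, they have a common fixed unit vector $\chi$ there. Put $f'=\iota'\otimes\chi\in\cH_{w'}$.

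In $w'$, the attached arcs are exactly the edges with branches, respectively stems, at both ends. The vertex $v$ is the only active vertex with large spins, and its germ spins are pairwise different. So every symmetry of $w'$ is a symmetry of $w_0$ fixing the germs at $v$, and it leaves $f'$ invariant. Thus $\Psi=\eta(f')$ is a unit vector with $\Psi_{w'}=f'$.

\textit{Moments.} Different children of $w$ at $v$ have different germ spins. For large $L$ the germs cannot be permuted, because the $|y_e|$ are different. So only one of these children lies in $[w']$. Hence $(\hat A\Psi)_{w,v}=\hat B^\dagger\iota'\otimes\chi$, and Eq.~(\ref{mu}) gives
\[
\langle\Psi|\M\Psi\rangle\ge cL^{-1/2}.
\]

Each arc of $w'$ joins two edges of $w_0$ whose only common vertex is $v$. So if a diffeomorphism $\varphi$ maps $w'$ to a child or grandchild of some graph at a vertex $\tilde v$, then $\tilde v=\varphi(v)$. By Eq.~(\ref{M}) and Proposition 3.1.1(1), $\M\Psi$ is therefore a sum of a bounded number of vectors $\frac12\eta(\hat B_1\hat B_2^\dagger\hat U_\varphi f')$, where $\hat B_1,\hat B_2$ are blocks at $\varphi(v)$. The family $\hat U_\varphi f'$ is concentrated at $\varphi(v)$. Applying Proposition 4.1.2(1) twice, we find
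\[
\|\M\Psi\|\le CL^{-1/2}.
\]

If the spectrum in this sector did not meet some interval $(0,g)$, the spectral theorem would give $\|\M\Psi\|^2\ge g\langle\Psi|\M\Psi\rangle$. Then $g\le(C^2/c)L^{-1/2}$ for all large $L$, which is impossible.\done

\subsection{Determination of the Spectrum}

\head{Theorem 4.3.1} \textit{For every $\lambda\ge0$ there are unit vectors $\Psi_L\in\cD\cap\cH_{reg}$ with}
\[
\|(\M-\lambda)\Psi_L\|=O(L^{-1/8}).
\]
\textit{Consequently the spectrum of $\M_F$, on $\cH_{reg}$ as well as on $\cH_{Diff}$, is $[0,\infty)$, and zero is an embedded eigenvalue. The spectrum of every self-adjoint extension of $\M$ contains $[0,\infty)$.}

\head{Proof} We excite many vertices independently, so that the mean values add up while the total fluctuation stays small.

\textit{The graph.} Let $m=\lceil L^{3/4}\rceil$. Embed in $\Sigma$ a graph with vertices $v_1,\dots,v_m$ and $u_1,\dots,u_4$, in which the germ $e$ of each $v_k$ is joined to $u_e$ by one edge. Make every $v_k$ tetrahedral, with the same signs $\epsilon$ and the same choice of $y$. At $v_k$ take the spins
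\[
j_1=\lfloor L|y_1|\rfloor+3k,\qquad j_2=\lfloor L|y_2|\rfloor,\qquad j_3=\lfloor L|y_3|\rfloor .
\]
Since $m=o(L)$, section 4.1 applies uniformly in $k$. It provides an integer spin $j_4$, intertwiners $\iota_k$ and $\iota_k'$, a block $\hat B_k$, and a number $\mu_k$ obeying (\ref{mu}). The $m$ spins meeting at $u_e$ are integers and are nearly equal in ratio. So they admit a unit intertwiner, which we fix.

For $0\le p\le m$, let $w_p$ be the colored graph obtained by attaching the arcs of $\hat B_1,\dots,\hat B_p$. Let $f_p\in\cH_{w_p}$ be the product vector with $\iota_k'$ for $k\le p$ and $\iota_k$ for $k>p$. These graphs lie in a regular sector. By (\ref{mu}), the sum of all $\mu_k$ is at least $cL^{1/4}$, while each term is at most $CL^{-1/2}$. So for large $L$ we can choose $p$ such that
\begin{equation}\label{tune}
\Big|\sum_{k\le p}\mu_k-\lambda\Big|\le CL^{-1/2}.
\end{equation}
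We set $\Psi=\eta(f_p)$.

\textit{Rigidity.} Consider the colored graphs obtained from $w_0$ by at most two attachments at each $v_k$. In any of them the $u_e$ are recognized by their valence. Deleting the $u_e$ leaves $m$ connected pieces, which we call stars. The spins at each $v_k$ have changed by at most one. Hence the germs are recognized by the sizes of their spins, and the label $k$ is recognized by the spin of the first germ.

A diffeomorphism between two such graphs must therefore map the $k$-th star to the $k$-th star, germ by germ. In particular $w_p$ has no non-trivial symmetry, so $\|\Psi\|=1$.

\textit{Action of $\M$.} The only edges of $w_p$ joining two trivalent vertices are the $p$ arcs. The only active vertex adjacent to both ends of the $k$-th arc is $v_k$. So $w_p$ has exactly $p$ parent classes, obtained by deleting one arc, and it is not a grandchild at any vertex. By Eq.~(\ref{M}) and the locality of the prescription,
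\[
\M\Psi=\sum_{k\le p}\Phi_k,\qquad\Phi_k=\tfrac12\,\eta\big(\hat H_{v_k}\hat B_k^\dagger f_p\big).
\]
Proposition 4.1.2(1) gives $\|\Phi_k\|\le CL^{-1/2}$.

The vectors $\Phi_k-\mu_k\Psi$ are mutually orthogonal. To see this, consider first their components on $[w_p]$. The $k$-th one is obtained from $f_p$ by replacing the factor $\iota_k'$ with
\[
\big(\tfrac12\hat B_k\hat B_k^\dagger-\mu_k\big)\iota_k',
\]
which is orthogonal to $\iota'_k$ by the definition of $\mu_k$. So these components are orthogonal for different $k$. Every other component of $\Phi_k$ lives on a graph which differs from $w_p$ in the $k$-th star only, either in the germ spins or in the number of arcs. By rigidity, such graphs are not diffeomorphic for different $k$.

It follows that
\[
\Big\|\Big(\M-\sum_{k\le p}\mu_k\Big)\Psi\Big\|^2=\sum_{k\le p}\|\Phi_k-\mu_k\Psi\|^2\le C'mL^{-1}=O(L^{-1/4}).
\]
Together with (\ref{tune}), this proves the first statement. Hence $\lambda$ lies in the spectrum of every self-adjoint extension. Since $\M_F\ge0$, its spectrum is exactly $[0,\infty)$.\done

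\section{Conclusions and Open Problems}

On $\cH_{reg}$, the regularized expression for the Lorentzian master constraint determines its spectral decomposition uniquely, and its kernel loses no normalizable solution of the local constraints. Without a cosmological constant, the favorable case of an isolated eigenvalue discussed in Ref.~\cite{HHM} does not occur. By Theorem 4.2.1, it is not recovered by restricting to the sector of a lattice with a solid vertex. We close with the problems which our arguments do not settle.

\begin{itemize}
\item {\it Transversal Arcs on Multiple Lines}

A transversal arc between two lines joining the same pair of vertices can be created at one vertex and removed at the other. This is the non-unique parentage which Thiemann and Varadarajan identified as a source of propagation \cite{TV}. Spins can then grow at a fixed level, so that Proposition 3.1.1(2) fails. We do not know whether $\M$ is essentially self-adjoint in these sectors.

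\item {\it Other Versions of the Constraint}

Without the projectors in $R_\Delta$, segments of spin $\frac12$ can disappear \cite{TV}, and a child need not contain its parent. That version is not treated here. Neither is the master constraint built from a symmetric Hamiltonian constraint \cite{HM}, nor the coupling to matter.

\item {\it Spectral Type near Zero}

We have determined the spectrum as a set. It remains to decide whether the spectrum accumulating at zero in a fixed sector has a continuous part. If it does, the refined direct integral decomposition of Ref.~\cite{DT} may add non-normalizable states to those given by Eq.~(\ref{proj}).
\end{itemize}

\end{document}
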